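\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iy}{\infty}
\newcommand{\noi}{\noindent}
\newcommand{\pf}{\noindent{\bf Proof.\ }}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gap}{gap}
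\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Randomized load balancing on graphs]{Randomized load balancing on graphs: a free field lower bound and a ratchet effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the graphical power-of-choice model, $N$ servers are the vertices of a regular graph, and each job of the load balancing stream picks an edge at random and joins its less loaded endpoint. Peres conjectured that the gap between the largest and smallest load agrees, up to a factor $\log N$, with that of the Gaussian free field on the graph. This paper proves the conjectured lower bound for every connected regular graph and disproves the upper bound. There are regular graphs of fixed degree on which the free field has gap $O(\log N)$, while the gap of the loads is at least of order $N/\log N$. Such graphs exist however thin the load balancing stream is. The cause is a ratchet effect, which the thin stream diffusion limit does not see.
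\end{abstract}

\maketitle

\section{Introduction}

This paper asks how well the power-of-choice algorithm balances a large system in which only neighboring servers can be compared. The servers are the $N$ vertices of a connected $D$-regular graph $G$. A fraction $1-\beta$ of the jobs arrive in streams dedicated to individual servers. The others form a load balancing stream: each picks an edge uniformly at random and is routed to the less loaded endpoint. We consider the model without departures and study, in equilibrium, the {\it gap} between the largest and smallest load. The case $\beta=1$ is the greedy graphical allocation process of \cite{KP,PTW}.

Small $\beta$ corresponds to the thin stream regime, introduced for parallel queues by Banerjee, Budhiraja and Estevez \cite{BBE} and extended to general service times by Atar and Ichiba \cite{AI}. In our setting, if $G$ is fixed and $\beta\to0$, the centered loads under diffusion scaling formally obey
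\begin{equation}\label{sde}
d\xi_v=\frac1D\sum_{u\sim v}\sgn(\xi_u-\xi_v)\,dt+dB_v,
\end{equation}
where $B_v$ are independent Brownian motions. On the complete graph, this is a rank-based diffusion of the type obtained in \cite{BBE,AI}. On any graph, its invariant density modulo constants is proportional to $\exp(-\frac2D\sum_{\{u,v\}\in E}|\xi_u-\xi_v|)$, a mixture of centered Gaussian free fields with random conductances. This suggests that the imbalance is governed by the electrical geometry of $G$. For the greedy process, such a prediction was made by Peres and recorded by Bansal and Feldheim \cite[Section 1]{BF}: up to a factor $\log N$, the gap should be that of the Gaussian free field on $G$. Writing $\Gamma(G)$ for the expected gap of the free field and $X$ for the equilibrium loads, the conjecture consists of the two inequalities
\begin{equation}\label{conj}
c\,\frac{\Gamma(G)}{\log N}\le\E\gap(X)\le C\,\Gamma(G)\log N.
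\end{equation}
The main case of interest for the upper bound is that of bounded degree, since for large $D$ an edge cut of bounded size forces a gap of order $D$ under any policy \cite{BF}.

We settle both inequalities. The first holds for every connected regular graph. The second fails, for every $\beta\in(0,1]$ and every sufficiently large fixed degree, and by nearly the largest possible margin. The expected gap on a graph of fixed degree is always $O(N)$. We construct graphs on which it is of order $N$, and graphs with $\Gamma(G)=O(\log N)$ on which it is at least of order $N/\log N$. The upper bound fails also on graphs that have the large scale geometry of a grid.

To explain the failure, consider two large cliques joined through an additional server, a {\it hub}, which has a fraction $p<1/2$ of its neighbors in the first clique and the rest in the second. If the mean loads of the cliques differ by $z$, the hub transfers work from one to the other at an average rate $F(z)$, with $F(0)=0$. A server can fall far behind its neighbors more easily than it can get far ahead of them, and for this reason $F$ is not an odd function. In a long chain of cliques with $L$ hubs at each junction, the differences between consecutive mean loads turn out to have, approximately, a density proportional to
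\begin{equation}\label{gibbs0}
\exp\Big(-2L\int_0^zF(y)\,dy\Big).
\end{equation}
For a suitable $L$ this density has nonzero mean. The load profile then has a nonzero slope, although the graph is regular and ties are broken fairly. The mechanism resembles Brillouin's diode that rectifies its own thermal noise \cite{Bri}. It is absent from \eqref{sde}, which is symmetric under $\xi\mapsto-\xi$. The main task is to justify \eqref{gibbs0} uniformly in the length of the chain and in the presence of long range edges, although the invariant law of the loads is not explicit.

The general upper bound for the greedy process is due to Peres, Talwar and Wieder \cite{PTW}: the gap is $O(\alpha^{-1}\log N)$, where $\alpha$ is the edge expansion. Okechukwu \cite{Ok1} recently proved a lower bound of order $\sqrt N$ on the cycle, and a corresponding bound on rectangular tori, by showing that the influence of a job spreads at most diffusively. Our lower bound rests on the same phenomenon, expressed here by an identity of Bakry--\'Emery type \cite{BE}. It loses a factor $\sqrt{\log N}$ on the cycle, but it detects the effective resistance between any two vertices of any regular graph. Policies that use nonlocal information achieve a polylogarithmic gap on all connected regular graphs of bounded degree \cite{BF} (see also \cite{Ok2}), including those constructed here. For a linear variant in which neighbors average their loads, see \cite{ANS,Kr}. Many-server limits of rank-based load balancing are studied in \cite{AW,BBL}.

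\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$ and $\sgn(0)=0$. Graphs $G=(V,E)$ are finite and simple, $N=|V|\ge2$, and $u\sim v$ means $\{u,v\}\in E$. For $x\in\R^V$, $\gap(x)=\max_vx_v-\min_vx_v$. With $e_v$ the coordinate vectors, $\nabla_v\Phi(x)=\Phi(x+e_v)-\Phi(x)$. The norm of $\ell^1(\Z)$ is denoted by $\|\cdot\|_1$, and measures on $\Z$ are identified with their mass functions. The letters $c,C$ denote positive constants whose values may change from line to line.

\section{Model and main results}\label{sec2}

\subsection{The load balancing model}\label{sec21}
Let $G$ be connected and $D$-regular, and let $\beta\in(0,1]$. Each server has a dedicated Poisson stream of rate $1-\beta$. Each edge has a Poisson stream of rate $2\beta/D$, whose jobs go to the endpoint with the smaller load, ties being broken by a fair coin. All streams and coins are independent. The load vector $X(t)\in\Z^V$ is then a Markov chain with generator
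\begin{equation}\label{gen}
\calA\Phi=\sum_{v\in V}r_v\nabla_v\Phi,
\qquad
r_v(x)=1+\frac\beta D\sum_{u\sim v}\sgn(x_u-x_v).
\end{equation}
Note that $0\le r_v\le2$ and $\sum_vr_v=N$. We identify configurations that differ by a constant.

Let $\Phi_0(x)=\sum_v(x_v-\bar x)^2$, where $\bar x$ is the average load. Then
\begin{equation}\label{quad}
\calA\Phi_0(x)=N-1-\frac{2\beta}D\sum_{\{u,v\}\in E}|x_u-x_v|.
\end{equation}
The jumps of $\Phi_0$ are at most $2\Phi_0^{1/2}+1$ in size. Hence $\calA\Phi_0^j\le C-c\,\Phi_0^{j-1/2}$ for every $j\in\N$, with constants depending on $j,\beta,G$. The flat configuration can be reached from any other by repeatedly adding a job to a least loaded server. By Foster's criterion \cite{MT}, the chain has a unique invariant law, this law has moments of all orders, and the law of $X(t)$ converges to it from any initial condition. Since the total rate is constant, it is also the invariant law of the chain observed job by job.

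Throughout, $X$ has this invariant law. We shall often use the fact that $\E\calA\Phi(X)=0$ whenever $\Phi$ is a function of the load differences with polynomial growth. For example, $\E r_v(X)=1$, and by \eqref{quad},
\begin{equation}\label{trivial}
\E\gap(X)\le\sum_{\{u,v\}\in E}\E|X_u-X_v|=\frac{D(N-1)}{2\beta}.
\end{equation}

\subsection{The free field}
Let $R(u,v)$ be the effective resistance between $u$ and $v$ when all edges have unit conductance. Thus $1/R(u,v)$ is the minimum of $\sum_{\{a,b\}\in E}(f(a)-f(b))^2$ over $f:V\to[0,1]$ with $f(u)=1$ and $f(v)=0$. The Gaussian free field is the centered Gaussian vector $\eta$, defined modulo constants, with $\E(\eta_u-\eta_v)^2=DR(u,v)$. The factor $D$ gives each vertex total conductance one, and plays no role for bounded degrees. Put $\Gamma(G)=\E\gap(\eta)$. The standard bound on Gaussian maxima gives
\begin{equation}\label{gff}
\Gamma(G)\le\big(8DR^*\log N\big)^{1/2},
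\qquad R^*:=\max_{u,v}R(u,v)\le{\rm diam}(G).
\end{equation}

\subsection{Ratchet networks}\label{sec23}
Fix $p\in(0,1/2)$ and $L,\Delta\in\N$. Let $D$ be large, $M=D+1-L$, $\ell\ge2$, and let $w$ be a positive even integer. The construction has three steps.

\smallskip\noi{\bf Strands.}
A strand consists of cliques $K_1,\ldots,K_\ell$ of size $M$ and cliques $H_1,\ldots,H_{\ell-1}$ of size $L$, all disjoint. The vertices of the $H_j$ are the {\it hubs}. Each $K_j$ is partitioned into $P_j$ and $P'_j$, with $|P_j|=\lfloor pM\rfloor$. Every vertex of $H_j$ is joined to every vertex of $P_j\cup P'_{j+1}$. The {\it blocks} of the strand are
\[
B_1=K_1,\qquad B_j=K_j\cup H_{j-1},\quad 2\le j\le\ell,
\]
and the {\it level} of $B_j$ is $\lev(B_j)=j$. The edges between $P_j$ and $H_j$ form the $j$-th {\it junction}. They connect $B_j$ to $B_{j+1}$. All vertices have degree $D$, except those of $P'_1\cup P_\ell$, which have degree $D-L$.

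\smallskip\noi{\bf Caps.}
Take $w$ disjoint strands and group them in pairs. In each pair, join the two copies of $P'_1$ by an $L$-regular bipartite graph, and likewise the two copies of $P_\ell$. The result is $D$-regular.

\smallskip\noi{\bf Links.}
Choose a possibly empty collection of pairs $\{B,B'\}$ of blocks, called links, such that each block belongs to at most $\Delta$ links and
\begin{equation}\label{links}
\sum_{\text{links }\{B,B'\}}|\lev(B)-\lev(B')|\le\Delta w\ell.
\end{equation}
For each link, delete an edge $\{u,v\}$ of the large clique of $B$ and an edge $\{u',v'\}$ of the large clique of $B'$, and insert $\{u,u'\}$ and $\{v,v'\}$. The deleted edges are chosen to share no vertex with each other or with the cap edges, which is possible for large $D$.

\smallskip
The resulting graph is simple and $D$-regular. If it is connected, we call it a {\it ratchet network} with parameters $(p,L,\Delta)$. For $A\subset V$, let $m(A)$ be the average of $X_v$ over $v\in A$. The {\it mean slope} of the network is
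\[
\bar Z=\frac1{w(\ell-1)}\sum_{\text{strands}}\big(m(B_\ell)-m(B_1)\big).
\]

\subsection{Results}

\begin{theorem}\label{th1}
There is an absolute constant $c>0$ such that, for every connected regular graph $G$, every $\beta\in(0,1]$ and all $u,v\in V$,
\[
\PP\bigg(|X_u-X_v|\ge c\Big(\frac{DR(u,v)}{\log N}\Big)^{1/2}-1\bigg)\ge\frac14,
\qquad\text{and}\qquad
\E\gap(X)\ge c\,\frac{\Gamma(G)}{\log N}.
\]
\end{theorem}

\begin{theorem}\label{th2}
Fix $\beta\in(0,1]$, $\eps\in(0,1)$ and an integer $k\ge2$. For every sufficiently large $D$ there are constants $c,C>0$ such that each of the following holds for some sequence of connected $D$-regular graphs with $N\to\iy$.

\noi i. $\PP(\gap(X)\ge cN)\ge1-\eps$.

\noi ii. ${\rm diam}(G)\le C\log N$, $\Gamma(G)\le C\log N$, and $\PP(\gap(X)\ge cN/\log N)\ge1-\eps$.

\noi iii. $V$ is partitioned into connected sets of at most $D+1$ vertices whose contraction yields a grid $[\ell]^k$, $\Gamma(G)\le C\log N$, and $\PP(\gap(X)\ge cN^{1/k})\ge1-\eps$.
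\end{theorem}

Theorem \ref{th2} is a consequence of the following law of large numbers. It is essential that no relation is imposed between $D$, $\ell$ and $w$, as this allows $N$ to grow while $D$ is held fixed.

\begin{theorem}\label{th3}
For every $\beta\in(0,1]$ there exist $p\in(0,1/2)$, $L\in\N$ and $s\ne0$ with the following property. For every $\Delta$, and every sequence of ratchet networks with parameters $(p,L,\Delta)$ along which $D\to\iy$ and $\ell\to\iy$, one has $\E|\bar Z-s|\to0$.
\end{theorem}

\begin{remark}
By \eqref{trivial} and Theorem \ref{th2}(i), the worst case expected gap on graphs of a large fixed degree is of order exactly $N$. Our proof gives no explicit value for the smallest admissible degree. The ratchet effect cannot occur on vertex-transitive graphs, where all mean loads agree, and we make no claim about the upper bound in \eqref{conj} for that class.
\end{remark}

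\subsection{Proof outline}
Theorem \ref{th1} is independent of the other two. The argument proceeds as follows.

\noi
1. The rate at which $X_u-X_v$ crosses any given level is bounded in terms of $R(u,v)$. This is Proposition \ref{prop1}, and it yields Theorem \ref{th1}.

\noi
2. The load profile of a large clique is described by a traveling wave. From it we define the current $F$ through a hub, show that $F$ is not odd, and choose $p$, $L$ and $s$. This is done in Section \ref{sec4}.

\noi
3. In a ratchet network, every large clique is close to the traveling wave, and a global energy inequality holds. See Subsection \ref{sec51}.

\noi
4. In any local limit, the difference across a junction is distributed as a mixture of exponential tilts of \eqref{gibbs0}. See Subsection \ref{sec52}.

\noi
5. The energy inequality forces the tilt to vanish, which gives Theorem \ref{th3}. Suitable choices of links then give Theorem \ref{th2}. These steps are carried out in Section \ref{sec6}.

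\section{Anticoncentration of load differences}\label{sec3}

\begin{proposition}\label{prop1}
There is an absolute constant $C$ such that for all distinct $o,o'\in V$ and all $k\in\Z$,
\[
q_k:=\E\big[r_o(X)1_{\{X_o-X_{o'}=k\}}\big]\le C\Big(\frac{\log N}{DR(o,o')}\Big)^{1/2}.
\]
\end{proposition}

\pf
We first absorb the coins into the streams. For an ordered pair $i=(u,v)\in V^2$, let $a_i=1-\beta$ if $u=v$, $a_i=\beta/D$ if $u\sim v$, and $a_i=0$ otherwise. Let the destination $\tau_i(x)$ be $u$ if $x_u\le x_v$, and $v$ otherwise. Then
\[
r_v(x)=\sum_{i:\,\tau_i(x)=v}a_i,\qquad \sum_ia_i=N.
\]
Adding a job at a server other than the destination does not change the destination:
\begin{equation}\label{dest}
\tau_i(x+e_v)=\tau_i(x)\qquad\text{if }v\ne\tau_i(x).
\end{equation}
Let $\Phi(x)=1_{\{x_o-x_{o'}>k\}}$ and $\Psi_t=e^{t\calA}\Phi$. The operator $\calA$ is bounded on bounded functions, which justifies the differentiations below. Omitting $t$ from the notation, put
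\[
Y_i(x)=\nabla_{\tau_i(x)}\Psi_t(x),\qquad
\Theta_{ij}(x)=Y_i(x+e_{\tau_j(x)})-Y_i(x).
\]
Then $\calA Y_i=\sum_ja_j\Theta_{ij}$. Since $\partial_t\Psi_t=\sum_ja_jY_j$, we also have $\partial_tY_i=\sum_ja_j\Theta_{ji}$. If $\tau_i(x)=u\ne v=\tau_j(x)$, then \eqref{dest} gives $\Theta_{ij}(x)=\nabla_u\nabla_v\Psi_t(x)=\Theta_{ji}(x)$. Therefore
\begin{equation}\label{comm}
(\partial_t-\calA)Y_i=\sum_{j:\,\tau_j=\tau_i}a_j(\Theta_{ji}-\Theta_{ij}).
\end{equation}

Let $\calN(t)=\E\sum_ia_iY_i^2$, all functions being evaluated at $X$. When $\tau_i=\tau_j$, one has $Y_i=Y_j$. Hence, by antisymmetry, \eqref{comm} implies $\sum_ia_iY_i(\partial_t-\calA)Y_i=0$. Using $\E\calA(Y_i^2)=0$, we obtain
\begin{equation}\label{bochner}
\calN'(t)=2\E\sum_ia_iY_i\calA Y_i=-\E\sum_{i,j}a_ia_j\Theta_{ij}^2.
\end{equation}
Similarly, $\frac d{dt}\E\Psi_t^2=-\calN(t)$, so $\int_0^\iy\calN\,dt\le1$. Moreover, $\calN(0)\le\E(r_o+r_{o'})=2$. As $\calN$ is nonincreasing, it follows that for $T>0$,
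\begin{equation}\label{Nbounds}
\calN(T)\le\frac1T,\qquad
\int_0^T(1+t)|\calN'(t)|\,dt\le\calN(0)+\int_0^T\calN\,dt\le3.
\end{equation}

Next, let $f:V\to[0,1]$, with $f(o)=1$ and $f(o')=0$, attain the minimum defining $1/R(o,o')$. For $i=(u,v)$ write $f_i=f(u)$. For every $x$,
\begin{equation}\label{fen}
\sum_ia_i\big(f_i-f(\tau_i(x))\big)^2\le\frac{2\beta}{D}\sum_{\{u,v\}\in E}(f(u)-f(v))^2\le\calE:=\frac2{DR(o,o')}.
\end{equation}
Let $\calM(t)=\E\sum_ia_if_iY_i$. By \eqref{comm} and $\E\calA Y_i=0$,
\[
\calM'(t)=\E\sum_{i,j:\,\tau_i=\tau_j}a_ia_j(f_j-f_i)\Theta_{ij}.
\]
By \eqref{fen} and the bound $r_v\le2$,
\[
\sum_{i,j:\,\tau_i=\tau_j}a_ia_j(f_j-f_i)^2\le4\sum_ia_ir_{\tau_i}(f_i-f(\tau_i))^2\le8\calE.
\]
Thus \eqref{bochner} and the Cauchy--Schwarz inequality give $|\calM'|^2\le8\calE|\calN'|$. Also, $|\calM(T)|^2\le N\calN(T)$. Using \eqref{Nbounds} and Cauchy--Schwarz in $t$,
\[
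|\calM(0)|\le|\calM(T)|+\int_0^T|\calM'|\,dt\le(N/T)^{1/2}+\big(24\,\calE\log(1+T)\big)^{1/2}.
\]
At $t=0$ we have $\E\sum_ia_if(\tau_i)Y_i=\E\sum_vf(v)r_v\nabla_v\Phi=q_k$. Hence $|q_k-\calM(0)|\le(2\calE)^{1/2}$ by \eqref{fen}. Taking $T=N^3$ and noting that $DR(o,o')\le N^2$ completes the proof.
\qed

\section{The current through a hub}\label{sec4}

In this section $\beta\in(0,1]$ is fixed. We define the function $F$ of \eqref{gibbs0} and choose the parameters in Theorem \ref{th3}.

\subsection{The traveling wave}
Let $g(\sigma)=(1-\beta)\sigma+\beta\sigma^2$. The fraction $\sigma_k$ of servers with load at least $k$ in a large clique will be seen to follow the classical mean field equation \cite{Mit}
\begin{equation}\label{mf}
\dot\sigma_k=g(\sigma_{k-1})-g(\sigma_k),\qquad k\in\Z.
\end{equation}
Let $\kappa(\theta)=\int_0^1e^{-\theta y}dy$, a strictly decreasing function with $\kappa(0)=1$. Define $\gamma>0$ by $(1+\beta)\kappa(\gamma)=1$.

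\begin{lemma}\label{wave}
There is a nonincreasing $C^1$ function $S:\R\to(0,1]$ such that
\[
S'(y)=g(S(y))-g(S(y-1)),\qquad 1-S(y)\le Ce^{\gamma y},\qquad S(y)\le Ce^{-cy},
\]
and such that, for every $m\in\R$, the law $Q_m$ on $\Z$ given by $Q_m[k,\iy)=S(k-m)$ has mean $m$. In particular, $\sigma_k(t)=S(k-m-t)$ solves \eqref{mf}.
\end{lemma}

\pf
We use monotone iteration, as in \cite{Die}. The map
\[
Tu(y)=\int_{y-1}^y\big((1+\beta)u(z)-\beta u(z)^2\big)\,dz
\]
acts on measurable functions $u:\R\to[0,1]$. It preserves order and maps nondecreasing functions to nondecreasing functions. Let $u^*(y)=1\wedge e^{\gamma y}$ and $u_*(y)=(e^{\gamma y}-Ae^{2\gamma y})^+$, with $A\ge1$. Then $u_*\le u^*$ and $Tu^*\le u^*$. Also,
\[
Tu_*(y)\ge e^{\gamma y}-\big((1+\beta)A+\beta\big)\kappa(2\gamma)e^{2\gamma y}.
\]
Since $(1+\beta)\kappa(2\gamma)<1$, we have $Tu_*\ge u_*$ for large $A$. Hence $T^nu^*$ decreases to a nondecreasing fixed point $u$, with $u_*\le u\le u^*$. The limit $u(+\iy)$ is a positive solution of $(1+\beta)u-\beta u^2=u$, so it equals $1$.

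The function $S=1-u$ satisfies $S(y)=\int_{y-1}^yg(S(z))\,dz$. It is therefore $C^1$ and solves the stated equation. If $S(y)=0$, then $S$ vanishes on $[y-1,y]$, and by iteration on $(-\iy,y]$, which is impossible. For large $y$, $S(y)\le g(S(y-1))\le(1-\beta/2)S(y-1)$, which gives the exponential decay. Finally, the derivative in $m$ of the mean of $Q_m$ is $\sum_k[g(S(k-1-m))-g(S(k-m))]=1$. A translation of $S$ thus makes this mean equal to $m$.
\qed

\medskip
Put $\rho(y)=\beta(S(y)+S(y+1)-1)$. This function is continuous and nonincreasing, $\rho(\mp\iy)=\pm\beta$, $1+\rho>0$, and
\begin{equation}\label{rho}
\beta\sum_{j\in\Z}\sgn(j-k)Q_m(j)=\rho(k-m),\qquad k\in\Z.
\end{equation}

\subsection{The hub process}
Since $\kappa(\gamma)^{-1}+\kappa(-\gamma)^{-1}=\gamma\coth(\gamma/2)>2$, we have $(1-\beta)\kappa(-\gamma)<1$. Fix, once and for all, $p\in(0,1/2)$ such that
\begin{equation}\label{p}
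(1-\beta+2p\beta)\kappa(-\gamma)<1.
\end{equation}
For $z\in\R$, consider the Markov process on $\R$ with generator
\[
\calB_z\psi(y)=b_z(y)\big(\psi(y+1)-\psi(y)\big)-\psi'(y),
\qquad
b_z(y)=1+p\rho(y+z)+(1-p)\rho(y)\in(0,2].
\]
It will describe the load of a hub relative to the mean of its own block, when that mean exceeds the mean of the preceding block by $z$.

The operator $\calB_z$ is a bounded perturbation of the generator of translations. Hence the process is Feller and $C_c^\iy(\R)$ is a core. The process is irreducible with respect to Lebesgue measure, so it has at most one invariant law. For $\theta\in\R$,
\[
\calB_ze^{\theta y}=\theta e^{\theta y}\big(b_z(y)\kappa(-\theta)-1\big).
\]
Uniformly in $z$, $\limsup_{y\to\iy}b_z(y)\le1-(1-2p)\beta$ and $\liminf_{y\to-\iy}b_z(y)\ge1+(1-2p)\beta$. By \eqref{p}, for small $\delta>0$ the function $\psi_0(y)=e^{\gamma y}+e^{-\delta y}$ therefore satisfies $\calB_z\psi_0\le C-c\psi_0$, uniformly in $z$. Consequently an invariant law $\nu_z$ exists \cite{MT}, and
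\begin{equation}\label{expm}
\sup_z\int(e^{\gamma y}+e^{-\delta y})\,\nu_z(dy)<\iy.
\end{equation}
It is the only probability measure with $\int\calB_z\psi\,d\nu_z=0$ for all $\psi\in C_c^\iy(\R)$. This identity extends to all $C^1$ functions with bounded derivative, and $\psi(y)=y$ gives $\int b_z\,d\nu_z=1$. We can thus define
\begin{equation}\label{F}
F(z)=-p\int\rho(y+z)\,\nu_z(dy)=(1-p)\int\rho(y)\,\nu_z(dy),
\qquad U(z)=\int_0^zF(y)\,dy.
\end{equation}

\begin{proposition}\label{prop2}
i. $F$ is continuous and nondecreasing, $F(0)=0$, and $F(\pm\iy)=\pm p\beta$.

\noi ii. $F$ is not an odd function.

\noi iii. There is $L\in\N$ such that $\int_\R ze^{-2LU(z)}dz\ne0$.
\end{proposition}

\pf
i. Tightness and the characterization of $\nu_z$ show that $z\mapsto\nu_z$ is weakly continuous, so $F$ is continuous. Tightness and the first formula in \eqref{F} give the limits at $\pm\iy$. Comparing the two formulas at $z=0$ gives $F(0)=0$.

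Let $z<z'$, and start the two corresponding processes at the same point. Their difference is always an integer, and $b_z\ge b_{z'}$, so they can be coupled with the first never below the second. Passing to time averages, $\nu_z$ stochastically dominates $\nu_{z'}$. The second formula in \eqref{F} then gives $F(z)\le F(z')$.

ii. We show that $F$ approaches its two limits at different exponential rates. By Lemma \ref{wave} and \eqref{expm},
\begin{equation}\label{left}
p\beta+F(-z)=p\beta\int\big(2-S(y-z)-S(y-z+1)\big)\,\nu_{-z}(dy)\le Ce^{-\gamma z}.
\end{equation}
For the other limit, apply invariance to functions $\psi$ with $\psi'\in C_c(\R)$. This shows that $\nu_z$ has a continuous density $n_z$ satisfying
\begin{equation}\label{dens}
n_z(y)=\int_{y-1}^yb_z(y')n_z(y')\,dy'.
\end{equation}
Choose $y_0$ with $\rho(y_0)\le0$ and put $y_1=y_0-z$. On $[y_1,\iy)$ we have $b_z\le1+(1-p)\beta$. Define $\theta$ by $(1+(1-p)\beta)\kappa(\theta)=1$, and note that $0<\theta<\gamma$. By \eqref{dens}, the function $h(y)=e^{-\theta y}n_z(y)$ satisfies
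\[
h(y)\le\frac1{\kappa(\theta)}\int_0^1e^{-\theta t}h(y-t)\,dt,\qquad y\ge y_1+1.
\]
The right side is a weighted average of $h$ over $[y-1,y]$. So, on any interval $[y_1,y_2]$, the leftmost maximum point of $h$ lies in $[y_1,y_1+1]$. Using \eqref{dens} again,
\[
\sup_{y\ge y_1}h(y)=\max_{[y_1,y_1+1]}h\le2e^{-\theta y_1}\nu_z[y_1-1,y_1+1].
\]
By tightness, the left side is bounded away from zero as $z\to\iy$. Thus $\nu_z[y_1-1,y_1+1]\ge ce^{-\theta z}$ for large $z$, and
\begin{equation}\label{right}
p\beta-F(z)=p\beta\int\big(S(y+z)+S(y+z+1)\big)\,\nu_z(dy)\ge cp\beta S(y_0+1)e^{-\theta z}.
\end{equation}
If $F$ were odd, the left sides of \eqref{left} and \eqref{right} would be equal. This is impossible because $\theta<\gamma$.

iii. By part (i), $U$ is convex, has minimum $U(0)=0$, and grows linearly at $\pm\iy$. For $u>0$, the set $\{U\le u\}$ is a compact interval of positive length. The function $I(u)=\int_{\{U\le u\}}z\,dz$ is continuous and $O(1+u^2)$. By Fubini's theorem,
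\[
\int_\R ze^{-2LU(z)}dz=2L\int_0^\iy e^{-2Lu}I(u)\,du=L\int_0^1t^{L-1}I\big(-\tfrac12\log t\big)\,dt.
\]
If this vanished for all $L\in\N$, the Weierstrass theorem would give $I\equiv0$. All the intervals $\{U\le u\}$ would then be symmetric about $0$, and $U$ would be even, contradicting part (ii).
\qed

\medskip
From now on, $L$ is fixed as in part (iii), and
\begin{equation}\label{s}
W=2LU,\qquad s=\frac{\int_\R ze^{-W(z)}dz}{\int_\R e^{-W(z)}dz}\ne0.
\end{equation}

\section{Local limits of ratchet networks}\label{sec5}

This section concerns ratchet networks with $p,L$ as above, a fixed $\Delta$, and sufficiently large $D$. Constants, including those in $O(\cdot)$, depend only on $\beta,p,L,\Delta$. For the $j$-th junction of a strand, define
\[
Z_j=m(B_{j+1})-m(B_j),\qquad
J_j=\frac\beta D\sum_{u\in P_j}\sum_{v\in H_j}\sgn(X_v-X_u).
\]
By \eqref{gen}, the junction adds $J_j$ to the arrival rate of $B_j$ and subtracts it from that of $B_{j+1}$. Note that $|J_j|\le L$.

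Choose a strand uniformly at random, extend $(Z_j,J_j)_{j\in[\ell-1]}$ periodically to $j\in\Z$, and shift the index by a uniform element of $[\ell-1]$. Both choices are made independently of $X$. Denote the resulting stationary sequence by $(\hat Z_j,\hat J_j)_{j\in\Z}$.

\begin{proposition}\label{prop3}
Consider a sequence of ratchet networks with $D,\ell\to\iy$.

\noi i. One has $\limsup\E[2\hat J_0(\hat Z_0-s)]\le1$. Moreover, $\hat J_0(\hat Z_0-s)\ge c|\hat Z_0|-\xi$ for a random variable $\xi\ge0$ with $\E\xi^2\le C$. In particular, $\E|\hat Z_0|$ is bounded and $\hat Z$ is tight in $\R^\Z$.

\noi ii. Let $Z^\iy$ be a subsequential weak limit of $\hat Z$, and $\calI$ its shift invariant $\sigma$-field. There is an $\calI$-measurable $\lambda$, with $|\lambda|<2Lp\beta$, such that the conditional law of $Z^\iy_0$ given $\calI$ has density proportional to $e^{\lambda z-W(z)}$.
\end{proposition}

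\subsection{Uniform estimates}\label{sec51}
Let $B$ be a block, $K=P\cup P'$ its large clique, and $\mu$ the empirical law of the loads in $K$. A vertex of $K$ misses at most one other vertex of $K$, and has at most $L+1$ neighbors outside $K$. Hence
\begin{equation}\label{rate}
r_u=1+\beta\sum_{j\in\Z}\sgn(j-X_u)\mu(j)+O(1/D),\qquad u\in K.
\end{equation}
Only $O(D)$ edges leave $K$ or $B$, so the total arrival rates to these sets are $|K|+O(1)$ and $|B|+O(1)$.

\begin{lemma}\label{mom}
For every block $B$ and every $u\in B$, $\E(X_u-m(B))^2\le C$. Moreover, $\E(m(B)-m(K))^2\le CD^{-2}$.
\end{lemma}

\pf
Rank the vertices of $K$ by load, breaking ties arbitrarily, and put $\delta_{uv}=|\rank(u)-\rank(v)|/M$. If $u,v\in K$ and $X_u>X_v$, then by \eqref{rate},
\[
r_v-r_u\ge\beta\mu[X_v,X_u]-C/D\ge\beta\delta_{uv}-C/D.
\]
Therefore
\begin{equation}\label{cube}
\calA|X_u-X_v|^3\le-3(\beta\delta_{uv}-C/D)(X_u-X_v)^2+C(1+|X_u-X_v|).
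\end{equation}
For any $u,v\in K$, at least $M/3$ vertices $v'\in K$ satisfy $\delta_{uv'}\wedge\delta_{vv'}\ge1/8$. Averaging the inequality $(X_u-X_v)^2\le2(X_u-X_{v'})^2+2(X_v-X_{v'})^2$ over these $v'$ gives
\[
\Sigma:=M^{-2}\sum_{u,v\in K}(X_u-X_v)^2\le96M^{-2}\sum_{u,v\in K}\delta_{uv}(X_u-X_v)^2.
\]
Average \eqref{cube} over $u,v$ and take expectations. For large $D$ we get $c\,\E\Sigma\le C+C\,\E\Sigma^{1/2}$, so $\E\Sigma\le C$.

Now let $u\in B$ and $Y=X_u-m(K)$. Then
\[
\calA|Y|^3\le3Y|Y|(r_u-1)+CY^2/D+C(1+|Y|).
\]
The vertex $u$ has at least $(1-p)M$ neighbors in $K$ and at most $pM+L$ others. For the neighbors in $K$, use the inequality $y|y|\sgn(y'-y)\le-y^2+2y'^2$, valid for all real $y,y'$. This gives
\[
Y|Y|(r_u-1)\le-\beta(1-2p-C/D)Y^2+C\Sigma.
\]
As $p<1/2$, taking expectations shows that $\E Y^2\le C$. Both claims follow, since $m(B)-m(K)=|B|^{-1}\sum_{u\in B\setminus K}(X_u-m(K))$ and $|B\setminus K|\le L$.
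\qed

\begin{lemma}\label{equil}
Let $\mu'$ be the empirical law of the loads in $P$, or in $P'$. Then $\E\|\mu'-Q_{m(B)}\|_1\to0$ as $D\to\iy$, uniformly over ratchet networks and their blocks.
\end{lemma}

\pf
We use the following fact. Let $c_k:[0,1]\to(0,2]$, $k\in\Z$, be continuous, and let $(d_k)$ be a bounded solution of
\begin{equation}\label{fwd}
\dot d_k=c_{k-1}d_{k-1}-c_kd_k,
\end{equation}
with $d(0)\in\ell^1(\Z)$ and $\sum_kd_k(0)=0$. Then
\begin{equation}\label{strict}
\text{either } d\equiv0 \quad\text{or}\quad \|d(1)\|_1<\|d(0)\|_1.
\end{equation}
Indeed, bounded solutions are unique, so $d(1)=d(0)\Pi$, where $\Pi$ is the transition matrix of a pure birth process. One has $\Pi(j,k)>0$ for all $k\ge j$. If $d(0)\ne0$, it has entries of both signs, and these partly cancel.

Take any sequence of networks with $D\to\iy$, and a block in each. Run the stationary process on $[0,1]$, and write $m(t)$, $\mu_t$, $\mu'_t$ for $m(B)$, $\mu$, $\mu'$ at time $t$. Subtract an integer from all loads so that $m(0)\in[0,1)$, and put $\sigma_k(t)=\mu_t[k,\iy)$. Each of the processes $m$, $\sigma_k$, $\mu'(k)$ has a bounded drift and a martingale part of variance $O(1/D)$. Hence, along a subsequence, they converge jointly in law to continuous processes, for which we keep the same notation. By \eqref{rate}, in the limit $m(t)=m(0)+t$, $\sigma$ solves \eqref{mf}, and both $\mu$ and $\mu'$ solve \eqref{fwd} with rates
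\begin{equation}\label{rates}
c_k=1-\beta+\beta(\sigma_k+\sigma_{k+1}).
\end{equation}
By Lemma \ref{mom}, the second moments of $\mu_t$ and $\mu'_t$ are tight for $t=0,1$. So their limits are probability measures, the limit $\mu_0$ has mean $m(0)$, and the quantities
\[
e(t)=\sum_k|\sigma_k(t)-S(k-m(t))|,\qquad e'(t)=\|\mu'_t-Q_{m(t)}\|_1,\qquad t=0,1,
\]
converge jointly with the processes. They depend only on load differences. By stationarity, $e(0)$ and $e(1)$ have the same law, and so do $e'(0)$ and $e'(1)$.

In the limit, $d_k(t)=\sigma_k(t)-S(k-m(t))$ solves \eqref{fwd} with $c_k=1-\beta+\beta(\sigma_k+S(k-m))\in(0,2]$. Also $\sum_kd_k(0)=0$, because $\mu_0$ and $Q_{m(0)}$ have the same mean. As $e(0)$ and $e(1)$ are equal in law, \eqref{strict} forces $d\equiv0$ a.s. Thus $\mu_t=Q_{m(t)}$, and the rates \eqref{rates} are positive. Applying \eqref{strict} to $\mu'-\mu$ in the same way gives $e'(0)=0$ a.s. Since $e'\le2$, the lemma follows.
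\qed

\medskip\noi{\bf Proof of Proposition \ref{prop3}(i).}
Put $y_B=m(B)-s\lev(B)$ and $\bar y=N^{-1}\sum_B|B|y_B$, and consider
\[
\Phi=\sum_B|B|(y_B-\bar y)^2.
\]
An arrival to $B$ changes $\Phi$ by $2(y_B-\bar y)+|B|^{-1}-N^{-1}$. The arrival rate to $B$ is
\[
|B|+\frac\beta D\sum_{u\in B,\ v\notin B,\ u\sim v}\sgn(X_v-X_u)=|B|+O(1).
\]
There are $w\ell$ blocks. Writing $B(u)$ for the block containing $u$, the identity $\E\calA\Phi=0$ therefore gives
\begin{equation}\label{energy}
\frac{2\beta}D\sum_{\{u,v\}\in E}\E\big[\sgn(X_v-X_u)(y_{B(v)}-y_{B(u)})\big]\le w\ell(1+C/D).
\end{equation}
Edges within a block contribute nothing. For any edge,
\begin{equation}\label{edge}
\sgn(X_v-X_u)\big(m(B(v))-m(B(u))\big)\ge|m(B(v))-m(B(u))|-2\xi_u-2\xi_v,
\end{equation}
where $\xi_u=|X_u-m(B(u))|$ satisfies $\E\xi_u^2\le C$ by Lemma \ref{mom}.

There are $O(wD)$ cap edges, and they join blocks of equal level. By \eqref{edge}, they contribute at least $-Cw$ to the left side of \eqref{energy}. By \eqref{edge} and \eqref{links}, the link edges contribute at least $-Cw\ell/D$. The junctions contribute $w(\ell-1)\E[2\hat J_0(\hat Z_0-s)]$. Hence
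\[
\E[2\hat J_0(\hat Z_0-s)]\le1+C/D+C/\ell.
\]
The second assertion follows by summing \eqref{edge} over the $L\lfloor pM\rfloor$ edges of a junction and using $|\hat J_0|\le L$.
\qed

\subsection{Identification of the limit}\label{sec52}
Work along a subsequence on which $\hat Z$ converges in law to $Z^\iy$. A function on $\R^\Z$ is called local if it depends on finitely many coordinates. Let $\partial_j=\partial/\partial z_j$ and $\dd_j=\partial_{j-1}-\partial_j$. On functions of the differences $Z_i$, the operator $\dd_j$ is the derivative with respect to $m(B_j)$. Note that $\sum_j\dd_j\varphi=0$ for local $\varphi$.

\begin{lemma}\label{avg}
i. For every bounded continuous local $\chi$, $\E[2\hat J_0\chi(\hat Z)]\to\E[W'(Z^\iy_0)\chi(Z^\iy)]$.

\noi ii. For every $k$ and every $\varphi\in C_c^\iy(\R^k)$, viewed as a function of $z_1,\ldots,z_k$,
\begin{equation}\label{stat}
\sum_{j=1}^{k+1}\E\Big[\dd_j^2\varphi(Z^\iy)-\big(W'(Z^\iy_{j-1})-W'(Z^\iy_j)\big)\dd_j\varphi(Z^\iy)\Big]=0.
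\end{equation}
\end{lemma}

\pf
Since $\ell\to\iy$, with probability tending to one a given finite window of indices involves only consecutive blocks with levels in $[2,\ell-1]$. This event is independent of $X$, and we may work on it. These blocks have size $D+1$, and the arrival rate to the $j$-th of them is
\begin{equation}\label{blockrate}
D+1+\hat J_j-\hat J_{j-1}+O(1/D),
\end{equation}
the error being due to links.

i. Let $v$ be one of the $L$ hubs of junction $0$, and $Y=X_v-m(B(v))$. By Lemma \ref{equil} and \eqref{rho}, up to errors that vanish in $L^1$, $r_v$ equals $b_{\hat Z_0}(Y)$ and the contribution of $v$ to $\hat J_0$ equals $-p\rho(Y+\hat Z_0)$.

Let $\psi\in C_c^\iy(\R)$, and let $\varphi$ be a smooth compactly supported function of finitely many coordinates. Each block mean has drift $1+O(1/D)$ and jumps of size $1/(D+1)$. Taylor's formula thus gives
\[
\calA\big(\psi(Y)\varphi(\hat Z)\big)=\varphi(\hat Z)\big[r_v(\psi(Y+1)-\psi(Y))-\psi'(Y)\big]+O(1/D).
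\]
By Lemma \ref{mom}, $Y$ is tight. Any limit point $(Y^\iy,Z^\iy)$ of $(Y,\hat Z)$ therefore satisfies
\[
\E\big[\varphi(Z^\iy)\,\calB_{Z^\iy_0}\psi(Y^\iy)\big]=0.
\]
Letting $\varphi$ vary, and $\psi$ run over a countable dense family, we find that the conditional law of $Y^\iy$ given $Z^\iy$ is $\nu_{Z^\iy_0}$. By \eqref{F},
\[
\E[-p\rho(Y+\hat Z_0)\chi(\hat Z)]\to\E[F(Z^\iy_0)\chi(Z^\iy)].
\]
Summing over the hubs and recalling that $W'=2LF$ proves the claim.

ii. By \eqref{blockrate}, Taylor's formula, and $\sum_j\dd_j\varphi=0$,
\[
2(D+1)\calA\varphi(\hat Z)=\sum_{j=1}^{k+1}\big[\dd_j^2\varphi(\hat Z)-2(\hat J_{j-1}-\hat J_j)\dd_j\varphi(\hat Z)\big]+O(1/D).
\]
The left side has mean zero. Now apply part (i) and shift invariance.
\qed

\medskip
To deduce part (ii) of Proposition \ref{prop3}, we use the entropy production argument familiar from \cite{HS,GPV}. It relies on the following theorem of Bogachev and R\"ockner \cite{BR}; see also \cite[Section 3.1]{BKRS}.

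\begin{lemma}\label{BR}
Let $A$ be a constant positive definite $k\times k$ matrix and $b:\R^k\to\R^k$ a bounded Borel function. Let $\mu$ be a probability measure on $\R^k$ such that $\int({\rm tr}(A\nabla^2\varphi)+b\cdot\nabla\varphi)\,d\mu=0$ for all $\varphi\in C_c^\iy(\R^k)$. Then $\mu$ has a density $\varrho$ with integrable weak gradient, and $\nabla\varrho/\varrho$ belongs to the closure of $\{\nabla\varphi:\varphi\in C_c^\iy(\R^k)\}$ in $L^2(\mu;\R^k)$.
\end{lemma}

The result is usually stated for $A=I$, and the general case follows by a linear change of variables.

\medskip\noi{\bf Proof of Proposition \ref{prop3}(ii).}
In this proof we write $Z$ for $Z^\iy$. Let $\mu$ be the law of $(Z_1,\ldots,Z_k)$ and $\calH(z)=\sum_{i=1}^kW(z_i)$. Conditioning on $(Z_1,\ldots,Z_k)$ in \eqref{stat} gives
\begin{equation}\label{marg}
\sum_{j=1}^{k+1}\int\big(\dd_j^2\varphi+(\epsilon_j-\dd_j\calH)\dd_j\varphi\big)\,d\mu=0.
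\end{equation}
Here $\epsilon_j=0$ for $2\le j\le k$, while $\epsilon_1$ and $\epsilon_{k+1}$ are the conditional expectations of $-W'(Z_0)$ and $W'(Z_{k+1})$, and so are bounded by $2L$. On $\R^k$ we have $\dd_1=-\partial_1$, so the operator $\sum_{j=1}^{k+1}\dd_j^2$ is nondegenerate and Lemma \ref{BR} applies. Let $\varrho$ be the density of $\mu$.

The function $\calH$ is Lipschitz and tends to infinity at infinity. By truncation and mollification, $\nabla\calH$ also belongs to the closure appearing in Lemma \ref{BR}. Put $\zeta_j=\dd_j\varrho/\varrho+\dd_j\calH$. After integration by parts, \eqref{marg} reads $\sum_j\int(\zeta_j-\epsilon_j)\dd_j\varphi\,d\mu=0$. Letting $\nabla\varphi$ tend to $\nabla\varrho/\varrho+\nabla\calH$, and using Cauchy--Schwarz, we obtain
\begin{equation}\label{fisher}
\sum_{j=1}^{k+1}\int\zeta_j^2\,d\mu\le\int(\epsilon_1^2+\epsilon_{k+1}^2)\,d\mu\le8L^2.
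\end{equation}

The point is that this bound does not depend on $k$. Let $\varphi$ be a $C^1_b$ function of $z_{-n},\ldots,z_n$, $n\ge1$, and set
\[
I(\varphi)=\E\big[\dd_0\varphi(Z)-(W'(Z_{-1})-W'(Z_0))\varphi(Z)\big].
\]
For $n<j\le k-n$, shift invariance and integration by parts give
\[
I(\varphi)=-\int\varphi(z_{j-n},\ldots,z_{j+n})\zeta_j\,d\mu.
\]
By \eqref{fisher}, $(k-2n)I(\varphi)^2\le8L^2\sup\varphi^2$. Letting $k\to\iy$ shows that $I(\varphi)=0$. Shifting this identity and using $\dd_1+\cdots+\dd_j=\partial_0-\partial_j$, we get
\[
\E[(\partial_0-\partial_j)\varphi(Z)]=\E[(W'(Z_0)-W'(Z_j))\varphi(Z)],\qquad j\ge1,
\]
for all local $\varphi\in C^1_b$. In particular, for $\psi\in C^1_c(\R)$,
\begin{equation}\label{ibp}
\E[\psi'(Z_0)\chi]=\E[(W'(Z_0)-W'(Z_j))\psi(Z_0)\chi]
\end{equation}
whenever $\chi$ is a $C^1_b$ function of finitely many of the $Z_i$, $i>j$. By approximation, \eqref{ibp} holds for all bounded $\sigma(Z_i:i>j)$-measurable $\chi$. Up to null sets, this $\sigma$-field contains $\calI$.

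Take $\chi$ to be $\calI$-measurable, average \eqref{ibp} over $j\in[k]$, and let $k\to\iy$. With $\lambda=\E[W'(Z_0)|\calI]$, the ergodic theorem yields
\[
\E\big[\psi'(Z_0)-(W'(Z_0)-\lambda)\psi(Z_0)\,\big|\,\calI\big]=0.
\]
Using a countable dense family of functions $\psi$, we conclude that, a.s., the conditional law of $Z_0$ is a multiple of $e^{\lambda z-W(z)}dz$. This measure is finite and $|W'|\le2Lp\beta$, so $|\lambda|<2Lp\beta$.
\qed

\section{Proof of main results}\label{sec6}

\noi{\bf Proof of Theorem \ref{th1}.}
Let $u\ne v$. Apply Proposition \ref{prop1} with $(o,o')=(u,v)$, and let $q$ denote its upper bound. We have $\sum_kq_k=\E r_u=1$ and $r_u\le2$. At most $1/(2q)$ integers $k$ satisfy $|k|\le a:=1/(4q)-1/2$. Hence
\[
\PP(|X_u-X_v|>a)\ge\frac12\sum_{|k|>a}q_k\ge\frac14,
\]
which is the first claim. It implies $\E\gap(X)\ge\frac14\big(c(DR^*/\log N)^{1/2}-1\big)$.

In equilibrium the total load is uniform modulo $N$, and the gap can vanish only when the total load is divisible by $N$. So $\E\gap(X)\ge1/2$. The two bounds together give $\E\gap(X)\ge\frac c6(DR^*/\log N)^{1/2}$, and the second claim follows from \eqref{gff}.
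\qed

\medskip\noi{\bf Proof of Theorem \ref{th3}.}
Let $p,L,s$ be as in Section \ref{sec4}. By Proposition \ref{prop3}(i), it suffices to consider a subsequence along which $\hat Z$ converges in law to some $Z^\iy$. By Fatou's lemma, $\E|Z^\iy_0|<\iy$.

For $|\lambda|<2Lp\beta$, the density proportional to $e^{\lambda z-W(z)}$ has exponential tails, by Proposition \ref{prop2}(i). Its mean $s(\lambda)$ is strictly increasing in $\lambda$, and $s(0)=s$. Under this density, $(W'(z)-\lambda)(z-s)$ has mean $1$, by integration by parts. Thus Proposition \ref{prop3}(ii) gives
\begin{equation}\label{virial}
\E[W'(Z^\iy_0)(Z^\iy_0-s)]=1+\E[\lambda(s(\lambda)-s)].
\end{equation}

Let $\chi_n:\R\to[0,1]$ be continuous, compactly supported, and equal to $1$ on $[-n,n]$. Split $\E[2\hat J_0(\hat Z_0-s)]$ using the weights $\chi_n(\hat Z_0)$ and $1-\chi_n(\hat Z_0)$. Apply Lemma \ref{avg}(i) to the first part and Proposition \ref{prop3}(i) to the second. Since $\E[\xi1_{\{|\hat Z_0|>n\}}]\le Cn^{-1/2}$, this gives
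\[
1\ge\E[W'(Z^\iy_0)(Z^\iy_0-s)\chi_n(Z^\iy_0)]+c\,u_n-Cn^{-1/2},
\qquad
u_n:=\limsup\E[|\hat Z_0|(1-\chi_n(\hat Z_0))].
\]
Letting $n\to\iy$ and using \eqref{virial},
\[
\E[\lambda(s(\lambda)-s)]+c\limsup_{n\to\iy}u_n\le0.
\]
Both terms are nonnegative, so both vanish. It follows that $\lambda=0$ a.s., and that the variables $\hat Z_0$ are uniformly integrable. In particular, $\E[Z^\iy_0|\calI]=s$.

Finally, $\bar Z=\E[\hat Z_j|X]$ for every $j$. By Jensen's inequality and uniform integrability, for every $k$,
\[
\limsup\E|\bar Z-s|\le\lim\E\Big|\frac1k\sum_{j=1}^k\hat Z_j-s\Big|=\E\Big|\frac1k\sum_{j=1}^kZ^\iy_j-s\Big|.
\]
By the ergodic theorem, the right side tends to zero as $k\to\iy$.
\qed

\medskip\noi{\bf Proof of Theorem \ref{th2}.}
Let $\Delta=2k\ge4$. Theorem \ref{th3} applies to arbitrary sequences, so there are $D_0$ and $\ell_0$ such that $\E|\bar Z-s|\le\eps|s|/2$ for every ratchet network with $D\ge D_0$ and $\ell\ge\ell_0$. Since $\gap(X)\ge(\ell-1)|\bar Z|$, all these networks satisfy
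\begin{equation}\label{final}
\PP\big(\gap(X)\ge|s|(\ell-1)/2\big)\ge1-\eps.
\end{equation}
Fix $D\ge D_0$ and note that $w\ell\le N\le(D+1)w\ell$. It remains to choose $w$ and the links.

i. Take $w=2$ and no links. The graph is connected and $\ell\ge N/(2D+2)$.

ii. Let $n$ be even, $w=n$ and $\ell=2^n$. Label the strands $a=0,\ldots,n-1$, and write $(a,j)$ for the block of level $j$ in strand $a$. Link $(a,j)$ to $(a+1,j)$ for all $a<n-1$ and all $j$. For $a\ge1$, also link $(a,j)$ to $(a,j+2^a)$ whenever $2^a$ divides $j-1$ and $j+2^a\le\ell$. Each block belongs to at most four links. The links within a strand have total level difference at most $\ell$, so \eqref{links} holds.

From any block one can reach strand $0$ through at most $n$ links. One can then go through the strands in increasing order, clearing the binary digit of $j-1$ with weight $2^a$ while in strand $a$. This leads to $(n-1,1)$ in at most $2n$ further moves between adjacent blocks. Blocks have bounded diameter, so ${\rm diam}(G)\le Cn\le C\log N$. By \eqref{gff}, $\Gamma(G)\le C\log N$. Since $\ell\ge cN/\log N$, the claim follows from \eqref{final}.

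iii. Let $\ell$ be even, and index the strands by the vertices of the grid $[\ell]^{k-1}$. Pair them along a perfect matching of this grid, and link the blocks of equal level in adjacent strands. Then the left side of \eqref{links} is zero, contracting the blocks yields the grid $[\ell]^k$, and $\ell\ge cN^{1/k}$. For $k\ge2$, effective resistances in $[\ell]^k$ are $O(\log\ell)$. Any flow on this grid can be routed in $G$ along paths of bounded length and bounded overlap, so Thomson's principle gives $R^*\le C\log N$. The claim follows from \eqref{gff} and \eqref{final}.
\qed

\end{document}
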